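\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tF}{\tilde F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{A Direct Construction of the Category of Conflicting Files}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  When two people edit the same file, a version control system has to merge
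  their patches, and to represent the outcome even if they conflict. Mimram and
  Di Giusto model merging by pushouts, and describe the free finite conservative
  cocompletion of the category of files in terms of finite labeled sets with a
  transitive relation. We give a short proof of this description for patches
  which insert lines, with arbitrary labels. The universal property is checked
  directly, using nothing beyond the Yoneda lemma. For patches which may also
  delete lines, we show that the published description is false: the proposed
  category lacks pushouts. Our argument proves the correct statement, in which
  ``transitive'' is replaced by ``irreflexive''.
\end{abstract}

\section{Introduction}

Suppose that two users start from the same file and that each of them applies a
patch to it. Merging their work means finding the most general file which
accounts for both patches, that is, a pushout in a category of files and
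patches. There may be none, for instance when both users add a line at the same
place. Mimram and Di Giusto~\cite{MD} therefore proposed to define
\emph{conflicting files} by adding finite colimits freely to this category,
while keeping those which already exist. Their main result describes this
cocompletion, and comes in two forms.
\begin{itemize}
\item[(I)] If patches only insert lines, it is the category of finite labeled
  sets with a transitive relation, and functions preserving the labels and the
  relation~\cite[Section~4]{MD}.
\item[(D)] If patches may also delete lines, it has the same objects, and its
  morphisms are the partial functions which preserve the labels and the relation
  wherever they are defined~\cite[Section~6]{MD}.
\end{itemize}
The body of their article is devoted to the proof of~(I). Statement~(D) is the
one announced in their abstract, and an appendix adapts the proof to it.

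In this article, we give a simpler proof of~(I), for an arbitrary set of labels
(Theorem~\ref{thm:ins}). We do not prove~(D) as stated, because \emph{it is
false}, even with a single label (Proposition~\ref{prop:false}). We compute
instead the cocompletion that (D) was meant to describe, with the same files,
patches and universal property: its objects are the finite labeled sets with an
\emph{irreflexive} relation (Theorem~\ref{thm:del}).

Both proofs rest on one observation. If a functor~$F$ defined on files preserves
finite colimits, then the arrows from the images of one-line files to a fixed
object~$C$ themselves form a labeled set~$NC$ with a relation of the expected
kind. The extension~$\tF$ of~$F$ is characterized by a bijection between arrows
$\tF X\to C$ and morphisms $X\to NC$, from which its functoriality and its
preservation of colimits follow at once.

\medskip\noindent\emph{Related work.}
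The proof in~\cite{MD} starts from Kelly's description of conservative
cocompletions by limit-preserving presheaves~\cite{Kelly}. It then reduces
arbitrary diagrams to diagrams generated by graphs using density, classifies
those which have a colimit, and determines the presheaves which respect them.
None of these steps is needed here. The closest later work is that of
Tataru~\cite{Tataru}, who shows that posets are the free conservative
cocompletion of the simplex category. It also goes through Kelly's theorem,
density, and an analysis of presheaves in every dimension.

Several of our ingredients are found in these two articles. The presentation of
a graph by its vertices and edges is used in~\cite{MD}, the colimits (b) and~(c)
of Section~\ref{sec:ins} serve in both to produce a transitive relation, and
Tataru tests a colimit against linear extensions, as we do in
Lemma~\ref{lem:pres}. The pair $(\tF,N)$ is a variant of Kan's realization and
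nerve~\cite{Kan}, and a relative adjunction in the sense of Ulmer~\cite{Ulmer}.
The simplification comes from building the relation out of an arbitrary
functor~$F$, so that the universal property is reached without any general
existence theorem. Other models of conflicting files include Houston's
category~\cite{Houston}, discussed in~\cite{MD}, and the graphs of lines of the
Pijul system, in which deleted lines are marked instead of being
removed~\cite{Neeman}. We know of no earlier mention of the failure of~(D), or
of its correction.

\medskip\noindent\emph{Plan of the paper.}
Section~\ref{sec:cat} fixes the definitions. Statement~(I) is proved in
Section~\ref{sec:ins} and illustrated in Section~\ref{sec:ex}. Statement~(D) is
refuted and corrected in Section~\ref{sec:del}, and Section~\ref{sec:concl}
draws a consequence for merging.

\section{Categories of files and graphs}
\label{sec:cat}

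Throughout, $L$ is a non-empty set of \emph{labels}, the possible contents of a
line. The letters $a,b,c,d$ denote labels, not necessarily distinct.

\begin{definition}
  A \emph{graph} is a set~$X$ of \emph{vertices}, with a function $\ell:X\to L$
  and a binary relation~$\prec$. Its \emph{edges} are the pairs $(x,x')$ such
  that $x\prec x'$. A \emph{partial morphism} $f:X\to Y$ is a partial function
  such that, for all $x,x'$ in its domain, $\ell(f(x))=\ell(x)$, and $x\prec x'$
  implies $f(x)\prec f(x')$. It is a \emph{morphism} when it is total.
\end{definition}

A \emph{file} is a word $a_0\ldots a_{n-1}$ over~$L$. We regard it as the graph
on $\{0,\ldots,n-1\}$ in which $\ell(i)=a_i$, and $i\prec j$ if and only if
$i<j$. The partial morphisms between files are the label-preserving injective
increasing partial functions, which are the \emph{patches} of~\cite{MD}. We
write~$\cL$ for the category of files and patches, and~$\cL^+$ for the category
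of files and total patches.

The empty file is written~$\emptyset$, and $\iota_0:a\to ab$ and
$\iota_1:b\to ab$ are the inclusions of the first and of the second line. We
identify a vertex~$x$ of a graph~$X$ with the morphism $x:\ell(x)\to X$ which
selects it.

Categories are assumed to be locally small. A functor \emph{preserves finite
colimits} when it preserves all those which exist in its source. The following
universal property is that of~\cite[Section~3]{MD}.

\begin{definition}
  A category~$\cB$ is the \emph{free finite conservative cocompletion} of a full
  subcategory~$\cA$ when
  \begin{enumerate}
  \item $\cB$ is finitely cocomplete,
  \item the inclusion $\cA\to\cB$ preserves finite colimits,
  \item every functor $F:\cA\to\cC$ preserving finite colimits, with $\cC$
    finitely cocomplete, extends to a functor $\tF:\cB\to\cC$ preserving finite
    colimits, and any other such extension is related to~$\tF$ by a unique
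    natural isomorphism which is the identity on~$\cA$.
  \end{enumerate}
\end{definition}

\section{A cocompletion for insertions of lines}
\label{sec:ins}

Let $\cT$ be the category of graphs whose relation is transitive, and their
morphisms. Loops $x\prec x$ are allowed. Let $\cP^+$ be its full subcategory of
finite graphs. We check the three conditions of the definition for
$\cL^+\subseteq\cP^+$, in order.

\begin{lemma}
  \label{lem:colim}
  The category~$\cP^+$ has finite colimits, and they are colimits in~$\cT$.
\end{lemma}
\begin{proof}
  Take the colimit of the underlying sets, with the inherited labels and the
  transitive closure of the images of the edges. A label-preserving function
  from it to a transitive graph is a morphism exactly when it preserves these
  images.
\end{proof}

\begin{lemma}
  \label{lem:pres}
  The inclusion $\cL^+\to\cP^+$ preserves finite colimits.
\end{lemma}
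\begin{proof}
  Consider a finite diagram with colimit~$A$ in~$\cL^+$ and colimit~$X$
  in~$\cP^+$, and let $\eta:X\to A$ be the comparison morphism. By the two
  universal properties, every morphism from~$X$ to a file factors uniquely
  through~$\eta$. We show that $\eta$ is an isomorphism.

  Sort the vertices of~$X$ by their image under~$\eta$, breaking ties
  arbitrarily. Since $x\prec x'$ implies $\eta(x)<\eta(x')$, this gives a
  file~$B$ and a bijective morphism $e:X\to B$. Write $e=h\circ\eta$. Then $h$
  is surjective, and it is injective like every patch, so that $\eta$ is
  bijective. We use it to identify the vertices of~$X$ with those of~$A$.

  Suppose that two consecutive vertices $(i,i+1)$ do not form an edge of~$X$.
  The transposition of $i$ and $i+1$ reverses no other pair, so it is a morphism
  from~$X$ to the file obtained from~$A$ by exchanging these two lines. It is
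  not increasing, hence does not factor through~$\eta$, a contradiction. Thus
  $X$ has all the edges $(i,i+1)$ and, by transitivity, all the edges of~$A$.
\end{proof}

To a finite graph~$X$ we associate a finite diagram~$D_X$ of files. It has one
object $\ell(x)$ for each vertex~$x$ and, for each edge $(x,x')$, one object
$\ell(x)\ell(x')$ together with the two arrows
\[
  \ell(x)\xrightarrow{\ \iota_0\ }\ell(x)\ell(x')\xleftarrow{\ \iota_1\ }\ell(x').
\]
A cocone from~$D_X$ to a graph~$Y$ is the same as a morphism $X\to Y$. Every
$X\in\cP^+$ is therefore the colimit of~$D_X$. We will use the following
colimits in~$\cL^+$.
\begin{itemize}
\item[(a)] Every file~$A$ is the colimit of~$D_A$, as we have just seen.
\item[(b)] Consider the diagram made of $a$, $b$ and two copies of~$ab$, with
  arrows $\iota_0$ and~$\iota_1$ to each copy. Its colimit is~$ab$, the legs
  from the two copies being identities. Indeed, a morphism out of~$ab$ is
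  determined by its composites with $\iota_0$ and~$\iota_1$.
\item[(c)] The pushout of $ab\xleftarrow{\iota_1}b\xrightarrow{\iota_0}bc$
  is~$abc$. Indeed, a cocone consists of vertices $x\prec y\prec z$ labeled by
  $a,b,c$, and $x\prec z$ then holds by transitivity.
\end{itemize}

Now fix a finitely cocomplete category~$\cC$ and a functor $F:\cL^+\to\cC$
preserving finite colimits. Given arrows $u:Fa\to C$ and $v:Fb\to C$ of~$\cC$, a
\emph{witness} for $(u,v)$ is an arrow $w:F(ab)\to C$ such that
\[
  w\circ F\iota_0=u
  \qquad\text{and}\qquad
  w\circ F\iota_1=v.
\]
The \emph{nerve} of~$C$ is the graph~$NC$ on the set
$\coprod_{a\in L}\cC(Fa,C)$, where an arrow $Fa\to C$ is labeled by~$a$, and
$u\prec v$ when $(u,v)$ has a witness. Composition with an arrow $C\to C'$ sends
witnesses to witnesses, so that $N$ is a functor.

\begin{lemma}
  \label{lem:nerve}
  A pair has at most one witness, and the graph~$NC$ is transitive.
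\end{lemma}
\begin{proof}
  Two witnesses $w,w'$ for $(u,v)$ form, with $u$ and~$v$, a cocone on the image
  under~$F$ of the diagram~(b). Since $F$ preserves its colimit, there is an
  arrow~$h$ such that $w=h\circ\id=w'$.

  Witnesses for $(u,v)$ and $(v,t)$ form a cocone on the image of the span~(c).
  They induce an arrow $F(abc)\to C$ whose restrictions to the three lines are
  $u$, $v$ and~$t$. Its restriction along the inclusion $ac\to abc$ of the first
  and last lines is a witness for $(u,t)$.
\end{proof}

\begin{theorem}
  \label{thm:ins}
  The category~$\cP^+$ of finite transitive graphs and their morphisms is the
  free finite conservative cocompletion of~$\cL^+$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:colim} and~\ref{lem:pres}, it remains to extend~$F$.

  \emph{Existence.} For $X\in\cP^+$, let $\tF X$ be a colimit of $F\circ D_X$,
  and let $\lambda_x$ be its leg at the vertex~$x$. When $X$ is a file, (a)
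  allows us to choose $\tF X=FX$ and $\lambda_x=Fx$. A cocone from $F\circ D_X$
  to~$C$ consists of an arrow $F\ell(x)\to C$ for each vertex~$x$, and a witness
  for each edge. Since witnesses are unique, this is the same as a morphism
  $X\to NC$. We thus have a bijection, natural in~$C$,
  \begin{equation}
    \label{eq:adj}
    \Phi:\cC(\tF X,C)\xrightarrow{\ \cong\ }\Hom(X,NC),
    \qquad
    \Phi(h)(x)=h\circ\lambda_x.
  \end{equation}
  By the Yoneda lemma, there is exactly one way of defining~$\tF$ on morphisms
  which makes~$\Phi$ natural in~$X$, and $\tF$ is then a functor. For a
  patch~$f$ we have
  \begin{equation}
    \label{eq:ext}
    \Phi(h\circ Ff)(x)=h\circ F(f\circ x)=\Phi(h)(f(x)),
  \end{equation}
  so that $\tF f=Ff$. Since $NC$ is transitive, Lemma~\ref{lem:colim} shows that
  $\Hom(-,NC)$ sends finite colimits to limits. By~\eqref{eq:adj}, so does
  $\cC(\tF-,C)$ for every~$C$, which means that $\tF$ preserves finite colimits.

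  \emph{Uniqueness.} Naturality of~$\Phi$ with respect to $x:\ell(x)\to X$ gives
  $\lambda_x=\tF x$. By~\eqref{eq:adj}, an arrow out of $\tF X$ is therefore
  determined by its composites with the arrows~$\tF x$. Let $G$ be another
  extension preserving finite colimits. Both $\tF$ and~$G$ send the colimit
  cocone from~$D_X$ to~$X$ to a colimit cocone on $F\circ D_X$. Hence there is
  an isomorphism $\theta_X:\tF X\to GX$ such that
  \begin{equation}
    \label{eq:theta}
    \theta_X\circ\tF p=Gp
    \qquad\text{for every $a\in L$ and every arrow $p:a\to X$.}
  \end{equation}
  These equations determine~$\theta_X$, which is thus the identity when $X$ is a
  file. The family~$\theta$ is natural because, for $f:X\to Y$ and $x\in X$,
  \[
    \theta_Y\circ\tF f\circ\tF x=G(f\circ x)=Gf\circ\theta_X\circ\tF x.
  \]
  Finally, any natural isomorphism $\tF\to G$ which is the identity on files
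  satisfies~\eqref{eq:theta}, and so equals~$\theta$.
\end{proof}

This is statement~(I). It is also phrased in~\cite{MD} with multigraphs in which
every non-empty path has exactly one edge with the same source and target. These
are just the transitive relations.

\section{Examples}
\label{sec:ex}

By Lemma~\ref{lem:pres} and the fullness of the inclusion, a finite diagram has
a colimit in~$\cL^+$ exactly when its colimit in~$\cP^+$ is isomorphic to a
file. The classification of such diagrams, which is a step of the proof
in~\cite{MD}, is here a by-product.

\begin{example}
  \label{ex:merge}
  Starting from the file~$b$, one user adds a line~$a$ at the beginning and
  another adds a line~$c$ at the end. The merge is the file~$abc$, in which the
  edge from~$a$ to~$c$ is supplied by transitivity. If both lines are added at
  the end, the merge only has the edges from~$b$ to~$a$ and from~$b$ to~$c$, and
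  the patches conflict.
\end{example}

\begin{example}
  \label{ex:loop}
  The coequalizer of $\iota_0,\iota_1:a\to aa$ in~$\cP^+$ is a single vertex
  with a loop. These two patches have no coequalizer in~$\cL^+$.
\end{example}

\section{Allowing deletions of lines}
\label{sec:del}

Both examples behave differently when patches are partial. In the first one, a
later patch may delete~$b$, after which nothing forces~$a$ to come before~$c$.
This refutes statement~(D).

\begin{proposition}
  \label{prop:false}
  The span $ab\xleftarrow{\iota_1}b\xrightarrow{\iota_0}bc$ has no pushout in
  the category of finite transitive graphs and partial morphisms, nor in~$\cL$.
  In particular, the category described in~\textup{(D)} is not finitely
  cocomplete.
\end{proposition}
\begin{proof}
  Suppose that $f:ab\to Z$ and $g:bc\to Z$ form a pushout in either category.
  The cocone of inclusions into~$abc$ factors through it, so $f$ and~$g$ are
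  total. Hence $f(0)\prec f(1)=g(0)\prec g(1)$, and $f(0)\prec g(1)$ because $Z$
  is transitive.

  Consider now the patches $f':ab\to ca$ and $g':bc\to ca$ given by $f'(0)=1$
  and $g'(1)=0$, and undefined elsewhere. Both delete the shared line, so they
  form a cocone. The induced partial morphism $Z\to ca$ sends $f(0)$ to~$1$ and
  $g(1)$ to~$0$, which gives $1<0$.
\end{proof}

The step which fails in~\cite[Appendix~D.2]{MD} is the assertion that chains
such as~(c) keep their colimit when deletions are allowed. On the other hand,
the patches of Example~\ref{ex:loop} acquire a coequalizer in~$\cL$, and we will
see that it excludes loops. Let therefore $\cI$ be the category of
\emph{irreflexive} graphs, those in which $x\prec x$ never holds, and partial
morphisms. Let $\cP$ be its full subcategory of finite graphs. We take the same
three steps as before.

\begin{lemma}
  \label{lem:pcolim}
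  The category~$\cP$ has finite colimits, and they are colimits in~$\cI$.
\end{lemma}
\begin{proof}
  Take the disjoint union of the graphs of the diagram and of an extra
  point~$\bot$. For each arrow~$f$ of the diagram and each vertex~$x$ of its
  source, identify $x$ with~$f(x)$, reading an undefined value as~$\bot$. The
  set~$Z$ of classes other than that of~$\bot$ is the colimit in sets and
  partial functions. Give it the inherited labels, and the images of those edges
  whose two ends have an image. Cocones to a graph~$Y$ then correspond to
  partial morphisms $Z\to Y$. When $Y$ is irreflexive, these are undefined at
  every~$z$ such that $z\prec z$. The colimit is thus obtained by removing such
  vertices from~$Z$.
\end{proof}

\begin{lemma}
  \label{lem:ppres}
  The inclusion $\cL\to\cP$ preserves finite colimits.
\end{lemma}
\begin{proof}
  As in Lemma~\ref{lem:pres}, the comparison is an arrow $\eta:X\to A$ of~$\cP$,
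  with $A$ a file, through which every partial morphism from~$X$ to a file
  factors uniquely. We show that it is an isomorphism.

  For $x\in X$, the partial function $X\to\ell(x)$ defined only at~$x$ is a
  partial morphism, since $X$ is irreflexive. It factors through~$\eta$, so
  $\eta(x)$ is defined and is the image of no other vertex. Thus $\eta$ is total
  and injective. If a vertex~$i$ of~$A$ were not in its image, the patch
  $A\to\ell(i)$ defined only at~$i$ and the nowhere defined one would have the
  same composite with~$\eta$. Thus $\eta$ is bijective.

  Suppose that $\eta(x)<\eta(x')$ and that $(x,x')$ is not an edge. Then
  $x'\mapsto 0$, $x\mapsto 1$ defines a partial morphism $X\to\ell(x')\ell(x)$
  with domain $\{x,x'\}$. It does not factor through~$\eta$, since patches are
  increasing. This contradiction shows that $\eta^{-1}$ preserves edges.
\end{proof}

A cocone of partial morphisms from~$D_X$ to~$Y$ is the same as a partial
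morphism $X\to Y$. Every $X\in\cP$ is thus again the colimit of~$D_X$, and (a)
and~(b) hold in~$\cL$ for the same reasons as before. The colimit~(c) is
replaced by the following one.
\begin{itemize}
\item[(c$'$)] The coequalizer of $\iota_0,\iota_1:a\to aa$ in~$\cL$
  is~$\emptyset$. Indeed, a patch~$f$ such that $f\circ\iota_0=f\circ\iota_1$ is
  nowhere defined, by injectivity.
\end{itemize}

Fix a finitely cocomplete category~$\cC$ and a functor $F:\cL\to\cC$ preserving
finite colimits. Since $\emptyset$ is initial, so is~$F\emptyset$. The
\emph{null} arrow $Fa\to C$ is the composite $Fa\to F\emptyset\to C$, whose
first factor is the image of the deletion $a\to\emptyset$. If $u$ is null then
so is every composite $g\circ u$, and $F$ sends a nowhere defined patch $a\to B$
to a null arrow.

Witnesses are defined as before, for all pairs of arrows, and they are unique
by~(b), as in Lemma~\ref{lem:nerve}. The nerve~$NC$ is also defined as before,
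except that its vertices are only the \emph{non-null} arrows $Fa\to C$. We read
a null arrow as an undefined value. With this convention, $u\mapsto g\circ u$ is
a partial morphism $NC\to NC'$ for every $g:C\to C'$. This is functorial in~$g$,
because null arrows stay null.

\begin{lemma}
  \label{lem:pnerve}
  A pair with a null component has a witness, and the graph~$NC$ is irreflexive.
\end{lemma}
\begin{proof}
  Let $u:Fa\to C$ and $v:Fb\to C$, with $v$ null, and let $q:ab\to a$ delete the
  second line. Since $q\circ\iota_0=\id$ and $q\circ\iota_1$ is nowhere defined,
  $u\circ Fq$ is a witness for $(u,v)$. The case where $u$ is null is symmetric.

  A witness~$w$ for $(u,u)$ coequalizes $F\iota_0$ and~$F\iota_1$. By~(c$'$), it
  factors through the image of the deletion $aa\to\emptyset$. Hence
  $u=w\circ F\iota_0$ is null, and is not a vertex of~$NC$.
\end{proof}

\begin{theorem}
  \label{thm:del}
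  The category~$\cP$ of finite irreflexive graphs and partial morphisms is the
  free finite conservative cocompletion of~$\cL$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:pcolim} and~\ref{lem:ppres}, it remains to extend~$F$. For
  $X\in\cP$, define $\tF X$ and~$\lambda_x$ as in Theorem~\ref{thm:ins}. By our
  convention, a family of arrows $F\ell(x)\to C$ indexed by the vertices of~$X$
  is the same as a label-preserving partial function $X\to NC$. By
  Lemma~\ref{lem:pnerve}, the family has a witness for every edge exactly when
  this function is a partial morphism, and the witnesses are then unique. We
  thus obtain the bijection~\eqref{eq:adj}, natural in~$C$, with $\Hom$ taken
  in~$\cI$.

  The remainder of the proof of Theorem~\ref{thm:ins} now applies, using the
  irreflexivity of~$NC$ and Lemma~\ref{lem:pcolim} in place of its transitivity
  and Lemma~\ref{lem:colim}. The only difference is that an arrow out of a
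  one-line file may be nowhere defined, which adds one case to each of
  \eqref{eq:ext} and~\eqref{eq:theta}. In~\eqref{eq:ext}, if $f(x)$ is undefined
  then $h\circ F(f\circ x)$ is null, so both sides are undefined.
  In~\eqref{eq:theta}, if $p$ is nowhere defined then it factors
  through~$\emptyset$, and the equation holds because
  $\tF\emptyset=G\emptyset=F\emptyset$ is initial.
\end{proof}

\begin{example}
  In~$\cP$, the span of Proposition~\ref{prop:false} has as pushout the graph
  with an edge from~$a$ to~$b$ and an edge from~$b$ to~$c$, but none from~$a$
  to~$c$. The merge computed in~\cite[Section~6]{MD} remains correct: the
  pushout of the insertion $abc\to adbc$ and the deletion $abc\to ac$ is the
  file~$adc$.
\end{example}

\section{Concluding remarks}
\label{sec:concl}

The two cocompletions come from the same argument, and the difference between
their objects comes down to one colimit: the pushout~(c) imposes transitivity,
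whereas the coequalizer~(c$'$) imposes irreflexivity.

This difference matters for merging. Suppose that two total patches with the
same source each insert at least one line. In their pushout in~$\cP$, a line
inserted by the first is unrelated to a line inserted by the second. By
Lemma~\ref{lem:ppres}, the two patches have no pushout in~$\cL$, however far
apart the insertions are. A model with deletions in which such patches merge to
a file must therefore use another category of patches, or another notion of
merge. Marking deleted lines, as Pijul does, is a natural candidate, since it
keeps patches total.

\end{document}
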